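\documentclass{amsart}

\usepackage{amssymb}
\usepackage{mathtools}
\usepackage{paralist}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{theo}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[lem]{Definition}

\numberwithin{equation}{section}

\providecommand{\norm}[1]{\left\lVert#1\right\rVert}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\essinf}{ess\,inf}

\begin{document}

\title[Translation-invariant subspaces without copies of $L^1$]
{The Daugavet property and translation-invariant subspaces without copies of $L^1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be an infinite, metrizable, compact abelian group, for instance the circle. The space $L^1_\varLambda(G)$ is known to have the Radon-Nikod\'ym property exactly when $\varLambda$ is a Riesz set. We ask whether it contains a copy of $L^1[0,1]$ in all other cases.

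The answer is negative. We construct a set $\varLambda$ for which $L^1_\varLambda(G)$ is a rich subspace of $L^1(G)$, and so has the Daugavet property, although every operator from $L^1[0,1]$ into it is completely continuous. The same construction, with one parameter changed, gives a Riesz set $\varLambda$ such that every integrable function on a fixed set of almost full measure extends to an element of $L^1_\varLambda(G)$. In particular, a Riesz set need not span a poor subspace of $L^1(G)$.
\end{abstract}

\subjclass[2020]{Primary 43A46; secondary 46B04, 46B22}
\keywords{Daugavet property; Riesz set; complete continuity property; rich subspace; poor subspace; translation-invariant subspace}
\maketitle

\section{Introduction}

The identity
\begin{equation*}
    \norm{\mathrm{Id}+T}=1+\norm{T}
\end{equation*}
goes back to I.\,K.~Daugavet \cite{Dau}, who found it in 1963 for compact operators on $C[0,1]$. Following V.\,M.~Kadets, R.\,V.~Shvidkoy, G.\,G.~Sirotkin, and D.~Werner \cite{KSSW}, one speaks of the \emph{Daugavet property} of a Banach space when the identity is true for its rank-one operators. No such space has the Radon-Nikod\'ym property \cite{Woj}. For a subspace of $L^1$, the obvious reason to fail the Radon-Nikod\'ym property is that it contains a copy of $L^1[0,1]$. J.~Bourgain and H.\,P.~Rosenthal \cite{BR} discovered that this is not the only reason: there is a subspace of $L^1$ which fails the Radon-Nikod\'ym property and has the Schur property. V.\,M.~Kadets and D.~Werner \cite{KW} later produced such a subspace with the Daugavet property.

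These spaces are built from carefully chosen random variables, and one may ask whether the phenomenon occurs among the spaces of harmonic analysis. Let $G$ be a compact abelian group and let $\varLambda$ be a set of characters. Write $L^1_\varLambda(G)$ and $M_\varLambda(G)$ for the integrable functions and the measures whose Fourier transforms vanish outside $\varLambda$. If the two spaces coincide, $\varLambda$ is called a \emph{Riesz set}. By a theorem of F.~Lust-Piquard \cite{Lus} from 1976, this happens if and only if $L^1_\varLambda(G)$ has the Radon-Nikod\'ym property. The question is therefore:
\begin{quote}
    Does $L^1_\varLambda(G)$ contain a copy of $L^1[0,1]$ whenever $\varLambda$ is not a Riesz set, or at least whenever it has the Daugavet property?
\end{quote}
The Schur property is of no help here, because distinct characters form a weakly null sequence. The closest result known to us is a recent one of P.~Ohrysko \cite{Ohr}, who constructed non-Riesz sets with $M_\varLambda(G)*M_\varLambda(G)\subset L^1(G)$. For his sets all convolution operators from $L^1(G)$ into $L^1_\varLambda(G)$ are completely continuous. An embedding of $L^1$, however, need not commute with translations.

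The Daugavet property of the spaces $L^1_\varLambda(G)$ and $L^1(G)/L^1_\varLambda(G)$ was investigated by S.~L\"ucking \cite{Lue}. He worked with two hereditary notions from \cite{KSW} and \cite{KShW}. A closed subspace $X$ of $L^1(G)$ is \emph{rich}, if all closed subspaces between $X$ and $L^1(G)$ have the Daugavet property, and it is \emph{poor}, if all quotients of $L^1(G)$ by closed subspaces of $X$ have it. Extending work of G.~Godefroy, N.\,J.~Kalton, and D.~Li \cite{GKL}, he proved that $L^1_\varLambda(G)$ is poor for every Riesz set $\varLambda$ which is \emph{nicely placed}, meaning that the unit ball of $L^1_\varLambda(G)$ is closed in measure. This raises a second question:
\begin{quote}
    Is $L^1_\varLambda(G)$ poor for every Riesz set $\varLambda$?
\end{quote}

As far as we know, neither question has been answered before. We will show that both answers are negative on every infinite, metrizable, compact abelian group. Our main result is Theorem~\ref{TheoremMain}: there is a set $\varLambda$ such that $L^1_\varLambda(G)$ is rich and every operator from $L^1[0,1]$ into $L^1_\varLambda(G)$ is completely continuous. This space has the Daugavet property and contains no copy of $L^1[0,1]$. In Theorem~\ref{TheoremNotPoor} we will obtain a Riesz set $\varLambda$ and compact sets $A$ of measure arbitrarily close to one such that restriction to $A$ maps $L^1_\varLambda(G)$ onto $L^1(A)$. This space is not poor.

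Two ingredients of the construction come from earlier work. As in \cite{BR} and \cite{KW}, we adjoin step by step functions of the form $g(s-1)$, where $s$ has integral one, lives essentially on a small set, and is nearly independent of $g$. As in the Walsh group construction of \cite{Ohr}, we replace the common factor $s-1$ by $L^1$-close functions with disjoint spectra, one for each frequency of $g$. The difficulty is that a spectrum carries many functions besides the intended ones. The new ingredient, Proposition~\ref{PropositionPeaks}, controls all of them at once: the disjoint spectra are chosen so that a convolution equation with an absolute bound holds on them. Both theorems are deduced from this equation by martingale inequalities.

\section{Preliminaries}

Unless we say otherwise, $G$ is an infinite, metrizable, compact abelian group, written additively, with normalized Haar measure $m$. Its dual group $\varGamma$ is countable and written multiplicatively. Scalars are complex. We denote by $\chi_A$ the indicator function of a set $A$, by $\spec f$ the support of $\hat f$, and by $T_\varLambda(G)$ the space of trigonometric polynomials with spectrum in $\varLambda$. Integrals over compact groups refer to normalized Haar measure.

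Every metrizable compact abelian group has an \emph{approximate unit} $(v_j)_{j\in\mathbb N}$ of non-negative trigonometric polynomials with integral one \cite[Theorem~33.12]{HR}. Thus $f*v_j\to f$ in norm for $f\in L^1(G)$, and $\mu*v_j\to\mu$ weak* for $\mu\in M(G)$. In particular, $T_\varLambda(G)$ is dense in $L^1_\varLambda(G)$.

\begin{lem}\label{LemmaSingular}
If $u$ is the density of the absolutely continuous part of $\mu\in M(G)$, then $\mu*v_j\to u$ in measure.
\end{lem}
\begin{proof}
We may assume that $\mu$ is singular. Given $\varepsilon>0$, choose a continuous $\psi:G\to[0,1]$ with $\int\psi\,d|\mu|<\varepsilon$ and $\int(1-\psi)\,dm<\varepsilon$. For large $j$,
\begin{equation*}
    \int\min\{|\mu*v_j|,1\}\,dm\leq\int\psi\cdot(|\mu|*v_j)\,dm+\int(1-\psi)\,dm<2\varepsilon.\qedhere
\end{equation*}
\end{proof}

For a discrete abelian group $V$, let $B(V)$ be the Banach algebra of Fourier-Stieltjes transforms of measures on the dual of $V$, normed by $\norm{\hat\mu}_B=\norm{\mu}$. We use the following standard facts \cite[Chapters~1--3]{Rud}. The indicator function of a subgroup $W$ is the transform of the Haar measure of $W^\perp$. So it has norm one, and the measure is singular if $W$ is infinite. Composition with a homomorphism, in particular restriction to a subgroup, corresponds to taking an image measure. It does not increase the norm and preserves transforms of probability measures.

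We attach to $G$ a countably infinite field $\mathbb F$ and a closed subgroup $\mathbb A$ of the circle group $\mathbb T$. If $\varGamma$ is not of bounded order, then $\mathbb F=\mathbb Q$ and $\mathbb A=\mathbb T$. Otherwise there is a prime $p$ such that $\varGamma$ has infinitely many elements of order $p$. In this case $\mathbb F$ is a countably infinite field of characteristic $p$ and $\mathbb A$ is the group of $p$-th roots of unity. In both cases, the dual of a finitely generated subgroup of an $\mathbb F$-vector space is of the form $\mathbb A^d$.

\begin{lem}\label{LemmaEquidistribution}
Let $Y=\mathbb A^d$. There are continuous homomorphisms $\pi^{(k)}:G\to Y$ such that, for each $\gamma\in\varGamma$ and each non-trivial character $\lambda$ of $Y$, we have $\lambda\circ\pi^{(k)}\neq\gamma$ for all large $k$. Moreover,
\begin{equation}\label{EquEquidistribution}
    \int_G\varPsi(x,\pi^{(k)}(x))\,dm(x)\longrightarrow\int_{G\times Y}\varPsi
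    \quad(\varPsi\in C(G\times Y)).
\end{equation}
\end{lem}
\begin{proof}
Let $\varDelta\subset\varGamma$ be finite and symmetric. Let $D\in\mathbb N$ be arbitrary if $\mathbb A=\mathbb T$, and let $D=p-1$ otherwise. For the first assertion it suffices to find $\mathbb A$-valued characters $\beta_1,\dotsc,\beta_d$ with $\beta_1^{l_1}\dotsm\beta_d^{l_d}\notin\varDelta$ whenever $0<\max_i|l_i|\leq D$. We choose them one after the other. At each step we need a character $\beta$ such that $\beta,\dotsc,\beta^D$ avoid a given finite set. If $\varGamma$ has an element of infinite order, a high power of it will do. If not, the finite set generates a finite group $\varGamma_0$. We then take $\beta$ of order greater than $D|\varGamma_0|$ if $\mathbb A=\mathbb T$, and $\beta\notin\varGamma_0$ of order $p$ otherwise.

The first assertion gives \eqref{EquEquidistribution} for the characters of $G\times Y$, and the general case follows by uniform approximation.
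\end{proof}

\section{Martingale transforms}\label{SectionMartingales}

We need a version of the weak type inequality of D.\,L.~Burkholder \cite{Bur} in which the multipliers are convolution operators. The stopping time method is classical (see also \cite{Gun}), but we give the proof, since its two halves will also be used separately.

Let $Y_1,Y_2,\dotsc$ be metrizable compact abelian groups and let $\Prob$ be the Haar measure of $\varOmega=\prod_nY_n$. By a \emph{random variable} we mean an integrable function on $\varOmega$ that depends on finitely many coordinates. Let $\E_n$ be the conditional expectation given $y_1,\dotsc,y_n$, let $\E=\E_0$, and set $d_n=\E_n-\E_{n-1}$. For $\nu\in M(Y_n)$, the convolution $\nu*d_nf$ is taken in the variable $y_n$. It is again a martingale difference. Stopping times $\rho$ have values in $\{0,1,\dotsc,\infty\}$. Note that the event $\{\rho\geq n\}$ depends only on $y_1,\dotsc,y_{n-1}$.

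Define a convex function on $\mathbb C$ by
\begin{equation*}
    \varPhi(z)=\sup_{|\zeta|\leq1}\bigl(2\Re(\overline\zeta z)-|\zeta|^2\bigr)
    =\begin{cases}|z|^2&\text{if }|z|\leq1,\\2|z|-1&\text{if }|z|\geq1.\end{cases}
\end{equation*}
Then $\min\{|z|^2,|z|\}\leq\varPhi(z)\leq\min\{|z|^2,2|z|\}$ and $\varPhi(az)\leq a^2\varPhi(z)$ for $a\geq1$. Convexity yields $\varPhi(z+w)\leq2\varPhi(z)+2\varPhi(w)$ and
\begin{equation}\label{EquJensen}
    \int_{Y_n}\varPhi(\nu*g)\leq a^2\int_{Y_n}\varPhi(g)
    \quad(g\in L^1(Y_n),\ \norm{\nu}\leq a,\ a\geq1).
\end{equation}
For a random variable $f$ and a stopping time $\rho$, put
\begin{equation*}
    Q(f,\rho)=\sum_{n\geq1}\E\bigl(\chi_{\{\rho\geq n\}}\varPhi(d_nf)\bigr).
\end{equation*}

\begin{lem}\label{LemmaStopping}
Let $f$ be a random variable.
\begin{enumerate}[\upshape(a)]
    \item For every stopping time $\rho$ and every $t>0$,
    \begin{equation*}
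        \Prob(|f-\E f|\geq t)\leq\Prob(\rho<\infty)+\frac{4Q(f,\rho)}{\varPhi(t)}.
    \end{equation*}
    \item There is a stopping time $\rho$ with $\Prob(\rho<\infty)\leq2\norm{f}_1$ and $Q(f,\rho)\leq4\norm{f}_1$.
\end{enumerate}
\end{lem}
\begin{proof}
The gradient of $\varPhi$ is $2z/\max\{1,|z|\}$, which is $2$-Lipschitz and bounded by $2$. Hence the remainder
\begin{equation*}
    R(z,h)=\varPhi(z+h)-\varPhi(z)-\frac{2\Re(\overline zh)}{\max\{1,|z|\}}
\end{equation*}
satisfies $R(z,h)\leq\min\{|h|^2,4|h|\}\leq4\varPhi(h)$. If $|z|\leq\frac12$, we may insert $\zeta=z+\zeta'/2$ with $|\zeta'|\leq1$ in the definition of $\varPhi(z+h)$. This gives $R(z,h)\geq\Re(\overline{\zeta'}h)-|\zeta'|^2/4$, and so $R(z,h)\geq\frac12\varPhi(h)$.

Let $f^\rho=\E f+\sum_n\chi_{\{\rho\geq n\}}d_nf$. Since the linear terms have expectation zero,
\begin{equation}\label{EquStopped}
    \E\varPhi(f^\rho)=\varPhi(\E f)+\sum_{n\geq1}\E\bigl(\chi_{\{\rho\geq n\}}R(\E_{n-1}f,d_nf)\bigr).
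\end{equation}
In (a) we may assume that $\E f=0$. Then $\E\varPhi(f^\rho)\leq4Q(f,\rho)$. As $f=f^\rho$ on $\{\rho=\infty\}$, Markov's inequality gives the claim. For (b), let $\rho$ be the first $n\geq0$ with $|\E_nf|>\frac12$. Doob's inequality gives $\Prob(\rho<\infty)\leq2\norm{f}_1$, and \eqref{EquStopped} gives $\frac12Q(f,\rho)\leq\E\varPhi(f^\rho)\leq2\norm{f^\rho}_1\leq2\norm{f}_1$.
\end{proof}

\begin{cor}\label{CorollaryWeakType}
Let $f$ be a random variable, let $\nu_n\in M(Y_n)$ with $\norm{\nu_n}\leq a$, and set $g=\sum_n\nu_n*d_nf$. Then
\begin{equation*}
    \E\min\{|g|,b\}\leq9\,(ab\norm{f}_1)^{1/2}\quad(b\geq0).
\end{equation*}
\end{cor}
\begin{proof}
Suppose first that $a=1$, and take $\rho$ from Lemma~\ref{LemmaStopping}(b). By \eqref{EquJensen} we have $Q(g,\rho)\leq Q(f,\rho)$, so part (a) gives $\Prob(|g|\geq1)\leq18\norm{f}_1$. By homogeneity, $\Prob(|g|\geq t)\leq18a\norm{f}_1/t$ in general. A probability is at most its square root, so $\Prob(|g|\geq t)\leq(18a\norm{f}_1/t)^{1/2}$. Now integrate over $0<t<b$.
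\end{proof}

\section{Peaks with disjoint spectra}

The following proposition is the core of the paper. The value $\theta=1$ will lead to the rich subspace and the value $\theta=-\frac12$ to the Riesz set. It is essential that the bound in (iii) depends neither on $\varDelta$ nor on $\varepsilon$.

\begin{prop}\label{PropositionPeaks}
Let $\theta\in\{1,-\frac12\}$, let $\varDelta$ be a finite set, and let $\varepsilon>0$. There exist a group $Y=\mathbb A^d$, a measure $\kappa\in M(Y)$, a real trigonometric polynomial $s$ on $Y$, pairwise disjoint finite sets $E_\gamma$ $(\gamma\in\varDelta)$ of non-trivial characters of $Y$, and functions $h_\gamma\in T_{E_\gamma}(Y)$ such that:
\begin{enumerate}[\upshape(i)]
    \item $\norm{s}_1\leq3$ and $\int_Y\min\{|s|,1\}\leq\varepsilon$.
    \item $\norm{h_\gamma-(s-1)}_1\leq\varepsilon$ for every $\gamma\in\varDelta$.
    \item For every $c:\varDelta\to\mathbb C$ with $|c|\leq1$ there is $\nu\in M(Y)$ with $\norm{\nu}\leq24$ and
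    \begin{equation*}
        \hat\nu(\lambda)=c(\gamma)\bigl(\hat\kappa(\lambda)-\theta\bigr)\quad(\gamma\in\varDelta,\ \lambda\in E_\gamma).
    \end{equation*}
    \item If $\theta=1$, then $s\geq0$, $\norm{\kappa}\leq2$, and $\norm{\hat\kappa}_\infty\leq\varepsilon$. If $\theta=-\frac12$, then $\kappa$ is a probability measure and $\hat\kappa\geq0$.
\end{enumerate}
\end{prop}
\begin{proof}
We work on the Fourier side, with finite-dimensional $\mathbb F$-vector spaces regarded as discrete groups. All our functions will be linear combinations of indicator functions of subspaces. The subspaces come from evaluating polynomials of bounded degree, as in Reed-Solomon codes. Fix distinct non-zero elements $a_1,a_2,\dotsc$ of $\mathbb F$, and write $\chi_0$ for the indicator function of the origin.

\emph{Step 1: An approximate eigenvector.}
Let $L$ be an even positive integer and $U=\mathbb F^L$. Set
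\begin{equation*}
    U_i=\Bigl\{\xi\in U:\sum_{l=1}^L\xi_la_i^{l-1}=0\Bigr\}
    \quad\text{and}\quad
    K=\frac1{L^3}\sum_{i=1}^{L^3}\chi_{U_i}.
\end{equation*}
Any $L$ distinct hyperplanes $U_i$ meet only in the origin. So $K(0)=1$ and $0\leq K\leq L^{-2}$ elsewhere. For $0\leq j<L$, the power $K^j$ is an average of indicator functions of non-zero subspaces, where $K^0=\chi_U$. In the expansion of $K^L$, the proportion of terms with a repeated index is at most $\binom L2L^{-3}$. Hence $\norm{K^L-\chi_0}_B\leq1/L$. Define
\begin{equation*}
    F=c_L\sum_{j=0}^{L-1}\theta^j(K^{L-1-j}-\chi_0),
    \quad\text{where}\quad
    c_L=\Bigl(\sum_{j=0}^{L-1}\theta^j\Bigr)^{-1}.
\end{equation*}
If $\theta=1$, then $c_L=1/L$. If $\theta=-\frac12$, then $0<c_L\leq2$ and $c_L\sum_{j<L}|\theta|^j=3$. We have $F(0)=0$, and telescoping gives
\begin{equation*}
    (K-\theta)F=c_L\bigl(K^L-\chi_0-\theta^L(\chi_U-\chi_0)\bigr).
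\end{equation*}
The norm of this function is at most $c_L(1/L+2|\theta|^L)$, which tends to zero as $L\to\infty$ for both values of $\theta$.

Put $\omega=1-K$ if $\theta=1$, and $\omega=K+\frac12$ if $\theta=-\frac12$. Then $\omega=\pm(K-\theta)$ and $\norm{\omega}_B\leq2$. Moreover, $L^3\omega$ is integer-valued, and $\frac12\leq\omega(\xi)\leq1$ for $\xi\neq0$. Let $q$ be the number of subsets of $\varDelta$. We fix $L$ so large that
\begin{equation}\label{EquChoiceL}
    L^{-2}\leq\varepsilon\quad\text{and}\quad2^q\norm{\omega F}_B<\varepsilon.
\end{equation}

\emph{Step 2: The spectra.}
Let $r$ be a multiple of $L^3$, to be chosen later. Let $V$ be the vector space of all tuples $(\xi,(p_S)_{S\subset\varDelta})$, where $\xi\in U$ and each $p_S$ is a polynomial in one variable with coefficients in $U$ such that
\begin{equation*}
    \deg p_S\leq r\quad\text{and}\quad p_S(0)=\xi.
\end{equation*}
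Functions of $\xi$ will be regarded as functions on $V$. This does not increase their norms. Let $Z_S$ be the number of indices $i\in\{1,\dotsc,5r\}$ with $p_S(a_i)=0$. As a function on $V$, it is a sum of $5r$ indicator functions of subspaces. If $\xi\neq0$, then $p_S\neq0$ and so $Z_S\leq r$. For $\gamma\in\varDelta$, let $V_\gamma$ be the set of points of $V$ with
\begin{equation*}
    \xi\neq0\quad\text{and}\quad1-\frac{Z_S}r=\chi_S(\gamma)\,\omega(\xi)\quad\text{for all }S\subset\varDelta.
\end{equation*}
Taking $S=\{\gamma\}$, we see that these sets are pairwise disjoint.

We have $\norm{1-Z_S/r}_B\leq6$. Every function from $\varDelta$ into $[0,1]$ is a convex combination of the functions $\chi_S$. Every $c$ with $|c|\leq1$ is a combination of four such functions with coefficients $\pm1,\pm i$. Consequently,
\begin{equation}\label{EquInterpolation}
    \begin{gathered}
    \text{some element of $B(V)$ of norm at most $24$}\\
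    \text{equals $c(\gamma)(K-\theta)$ on $V_\gamma$ for every $\gamma\in\varDelta$.}
    \end{gathered}
\end{equation}

\emph{Step 3: Functions supported by $V_\gamma$.}
For $0\leq j\leq r$, set
\begin{equation*}
    u_{S,j}=\binom{Z_S}j\Big/\binom{5r}j.
\end{equation*}
This is the average, over all $j$-element sets $J\subset\{1,\dotsc,5r\}$, of the indicator functions of the subspaces $\{p_S(a_i)=0\text{ for }i\in J\}$. So $\norm{u_{S,j}}_B\leq1$. Define $w_0=1$ and
\begin{equation*}
    w_i(t)=\prod_{l=0}^{i-1}\frac{rt-l}{4r+1+l}\quad(i\geq1).
\end{equation*}
For $b,Z\in\{0,\dotsc,r\}$ we have the inclusion-exclusion identity
\begin{equation}\label{EquInclusionExclusion}
    \sum_{i=0}^r(-1)^iw_i(b/r)\binom Z{r-i}\Big/\binom{5r}{r-i}=0
    \quad\text{unless }Z=r-b.
\end{equation}
Indeed, only the indices with $r-Z\leq i\leq b$ contribute, and the sum equals
\begin{equation*}
    \frac{b!\,Z!\,(4r)!}{(5r)!}\sum_{i=r-Z}^b\frac{(-1)^i}{(b-i)!\,(Z-r+i)!}.
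\end{equation*}
The last sum is empty if $Z<r-b$, and it is a multiple of $(1-1)^{Z-r+b}$ if $Z>r-b$.

Now define
\begin{equation*}
    H=F\prod_{S\subset\varDelta}u_{S,r}
    \quad\text{and}\quad
    H_\gamma=F\prod_{S\not\ni\gamma}u_{S,r}\prod_{S\ni\gamma}\Bigl(\sum_{i=0}^r(-1)^iw_i(\omega)u_{S,r-i}\Bigr).
\end{equation*}
At a point where $H_\gamma\neq0$ we have $\xi\neq0$, since $F(0)=0$. Then $Z_S=r$ for $S\not\ni\gamma$, and \eqref{EquInclusionExclusion} with $b=r\omega(\xi)$ shows that $Z_S=r-r\omega(\xi)$ for $S\ni\gamma$. So $H_\gamma$ vanishes outside $V_\gamma$.

Expand the last product in $H_\gamma$ by means of multi-indices $\mathbf i=(i_S)_{S\ni\gamma}$. The term with $\mathbf i=0$ is $H$, and therefore
\begin{equation}\label{EquError}
    \norm{H_\gamma-H}_B\leq\sum_{\mathbf i\neq0}\Bigl\lVert F\prod_{S\ni\gamma}w_{i_S}(\omega)\Bigr\rVert_{B(U)}.
\end{equation}
Let $r\to\infty$. Since $\omega$ takes finitely many values, the products of $F$ with polynomials in $\omega$ form a finite-dimensional subspace of $B(U)$. It does not depend on $r$, and its norm is equivalent to the supremum norm. For $\xi\neq0$, the number $r\omega(\xi)$ is an integer between $0$ and $r$, whence $0\leq w_i(\omega(\xi))\leq4^{-i}$. Furthermore, $w_i(t)\to(t/4)^i$. By dominated convergence, the right-hand side of \eqref{EquError} tends to
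\begin{equation*}
    \sum_{\mathbf i\neq0}4^{-|\mathbf i|}\bigl\lVert\omega^{|\mathbf i|}F\bigr\rVert_B
    \leq\norm{\omega F}_B\sum_{\mathbf i}2^{-|\mathbf i|}
    \leq2^q\norm{\omega F}_B,
\end{equation*}
where $|\mathbf i|=\sum_Si_S$. By \eqref{EquChoiceL}, we can fix $r$ such that $\norm{H_\gamma-H}_B\leq\varepsilon$ for all $\gamma\in\varDelta$.

\emph{Step 4: The peak.}
The function $H$ is a linear combination of products
\begin{equation}\label{EquProduct}
    \bigl(\chi_W(\xi)-\chi_0(\xi)\bigr)\prod_{S\subset\varDelta}\chi_{\{p_S(a_i)=0\text{ for }i\in J_S\}},
\end{equation}
where $W$ is a non-zero subspace of $U$ and each $J_S$ has $r$ elements. The coefficients are real, their sum is one, the sum of their absolute values is at most $3$, and they are non-negative if $\theta=1$. The conditions on $p_S$ in \eqref{EquProduct} are equivalent to
\begin{equation*}
    p_S(t)=\xi\prod_{i\in J_S}(1-t/a_i).
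\end{equation*}
So \eqref{EquProduct} equals $\chi_{W'}-\chi_0$ for a subspace $W'$ of $V$ that is isomorphic to $W$, and hence infinite. It follows that $H=\hat\sigma-\chi_0$, where $\sigma$ is a real singular measure on the dual of $V$ with $\norm{\sigma}\leq3$. If $\theta=1$, then $\sigma$ is positive.

By Lemma~\ref{LemmaSingular}, applied to the dual of $V$, there is a non-negative trigonometric polynomial $v$ with integral one such that $s=\sigma*v$ satisfies (i). Set $E_\gamma=V_\gamma\cap\spec v$ and define $h_\gamma$ by $\hat h_\gamma=H_\gamma\hat v$. The transform of $h_\gamma-(s-1)$ is $(H_\gamma-H)\hat v$, which gives (ii). These polynomials factor through the dual $Y$ of the subgroup generated by $\spec v$, and $Y$ is of the form $\mathbb A^d$. On this subgroup we put $\hat\kappa=K(\xi)-\chi_0(\xi)$ if $\theta=1$, and $\hat\kappa=K(\xi)$ if $\theta=-\frac12$. Then (iv) holds. Finally, (iii) follows from \eqref{EquInterpolation} by restriction, because $\xi\neq0$ on each $V_\gamma$.
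\end{proof}

\section{Construction of the spectra}\label{SectionConstruction}

Fix $\theta\in\{1,-\frac12\}$ and finite sets $\varDelta_1\subset\varDelta_2\subset\dotsb$ with union $\varGamma$ and $1\in\varDelta_1$. Apply Proposition~\ref{PropositionPeaks} with $\varDelta=\varDelta_n$ and $\varepsilon=2^{-n}$, and call the resulting objects $Y_n$, $\kappa_n$, $s_n$, $E_{n,\gamma}$, and $h_{n,\gamma}$. Set
\begin{equation*}
    E_n=\bigcup_{\gamma\in\varDelta_n}E_{n,\gamma}
    \quad\text{and}\quad
    \eta_n=\frac{2^{-n}}{1+|E_1|+\dotsb+|E_n|}.
\end{equation*}
Given continuous homomorphisms $\pi_n:G\to Y_n$, we write
\begin{equation*}
    \varLambda_n=\{\gamma\cdot(\lambda\circ\pi_n):\gamma\in\varDelta_n,\ \lambda\in E_{n,\gamma}\}
    \quad\text{and}\quad
    S_n=s_n\circ\pi_n.
\end{equation*}

\begin{lem}\label{LemmaBlocks}
The homomorphisms $\pi_n$ can be chosen so that the following holds for every $n$.
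\begin{enumerate}[\upshape(a)]
    \item The characters $\gamma\cdot(\lambda\circ\pi_n)$ in the definition of $\varLambda_n$ are pairwise distinct and lie outside $\{1\}\cup\varLambda_1\cup\dotsb\cup\varLambda_{n-1}$.
    \item For $\gamma\in\varDelta_n$ and $g\in T_{\varDelta_n}(G)$,
    \begin{gather*}
        \norm{h_{n,\gamma}\circ\pi_n-(S_n-1)}_1\leq2^{1-n},\\
        \int_G\min\{|S_n|,1\}\,dm\leq2^{1-n},
        \qquad\norm{gS_n}_1\leq4\norm{g}_1.
    \end{gather*}
    \item There is a Borel map $t_n:Y_n\to G$ such that, for all $y\in Y_n$,
    \begin{align*}
        |\beta(t_n(y))-1|&\leq\eta_n\quad(\beta\in\varDelta_n\cup\varLambda_1\cup\dotsb\cup\varLambda_{n-1}),\\
        |\lambda(\pi_n(t_n(y)))-\lambda(y)|&\leq\eta_n\quad(\lambda\in E_n).
    \end{align*}
\end{enumerate}
\end{lem}
\begin{proof}
Suppose that $\pi_1,\dotsc,\pi_{n-1}$ have been chosen. We claim that every sufficiently late term of the sequence from Lemma~\ref{LemmaEquidistribution} can serve as $\pi_n$. For (a), note that different pairs $(\gamma,\lambda)$ have different second entries, since the sets $E_{n,\gamma}$ are disjoint. Part (b) follows from \eqref{EquEquidistribution}. For its last inequality we use that the convergence is uniform for $g$ in the unit sphere of the finite-dimensional space $T_{\varDelta_n}(G)$.

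For (c), let $O$ be an open neighborhood of zero in $G$ on which $|\beta-1|\leq\eta_n$ for the finitely many $\beta$ in question. Cover $Y_n$ by finitely many non-empty open sets $O_i$ on which each $\lambda\in E_n$ oscillates by at most $\eta_n$. By \eqref{EquEquidistribution}, there eventually are points $x_i\in O$ with $\pi_n(x_i)\in O_i$. Put $t_n(y)=x_i$, where $i$ is the first index with $y\in O_i$.
\end{proof}

We fix such homomorphisms and define
\begin{equation*}
    \varLambda=\varLambda(\theta)=\bigcup_{n=1}^\infty\varLambda_n.
\end{equation*}
For a function or a measure $f$, let $P_Nf$ be the part of its Fourier series that belongs to $\varLambda_1\cup\dotsb\cup\varLambda_N$.

It is a familiar principle that widely separated blocks of frequencies behave like martingale differences; see for instance \cite{Bou}. We need a version which is local on $G$. On $\varOmega=\prod_nY_n$, define for $1\leq N<n$
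\begin{equation*}
    \tau_{N,n}=\sum_{N<j<n}t_j(y_j)\quad\text{and}\quad\tau_N=\lim_{n\to\infty}\tau_{N,n}.
\end{equation*}
By Lemma~\ref{LemmaBlocks}(c), the limit exists, and $\tau_N\to0$ uniformly on $\varOmega$. For $f\in T_\varLambda(G)$ and $x\in G$, consider the random variable
\begin{equation*}
    M^N_xf=P_Nf(x)+\sum_{n>N}\ \sum_{\beta=\gamma\cdot(\lambda\circ\pi_n)\in\varLambda_n}\hat f(\beta)\,\beta(x+\tau_{N,n})\,\lambda(y_n).
\end{equation*}
The characters $\lambda$ are non-trivial. Hence the expectation of $M^N_xf$ is $P_Nf(x)$, and $d_nM^N_xf$ is zero for $n\leq N$ and equals the inner sum for $n>N$.

\begin{prop}\label{PropositionModel}
Let $f\in T_\varLambda(G)$ and $N\geq1$.
\begin{enumerate}[\upshape(a)]
    \item For every $x\in G$, we have $|M^N_xf-f(x+\tau_N)|\leq2^{1-N}\norm{f}_1$ on $\varOmega$.
    \item For all $x,x'\in G$ there are measures $\nu_n\in M(Y_n)$ with $\norm{\nu_n}\leq24$ and
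    \begin{equation*}
        \kappa_n*d_nM^N_xf-\theta\,d_nM^N_xf=\nu_n*d_nM^N_{x'}f\quad(n\geq1).
    \end{equation*}
\end{enumerate}
\end{prop}
\begin{proof}
Let $\beta=\gamma\cdot(\lambda\circ\pi_n)\in\varLambda_n$. If $n\leq N$, then $|\beta(x+\tau_N)-\beta(x)|\leq\sum_{j>N}\eta_j$. If $n>N$, then $|\beta(t_n(y_n))-\lambda(y_n)|\leq2\eta_n$, and so
\begin{equation*}
    |\beta(x+\tau_N)-\beta(x+\tau_{N,n})\lambda(y_n)|\leq2\sum_{j\geq n}\eta_j.
\end{equation*}
Since $|\hat f(\beta)|\leq\norm{f}_1$ and $|\varLambda_n|=|E_n|$, the total error is at most
\begin{equation*}
    2\norm{f}_1\sum_{j>N}\eta_j(|E_1|+\dotsb+|E_j|)\leq2^{1-N}\norm{f}_1.
\end{equation*}
This proves (a).

Put $a=x-x'$. Passing from $x'$ to $x$ multiplies the term that belongs to $\beta$ by $\gamma(a)\lambda(\pi_n(a))$. Apply Proposition~\ref{PropositionPeaks}(iii) with $c(\gamma)=\gamma(a)$ and translate the resulting measure by $-\pi_n(a)$. We obtain $\nu_n$ with $\norm{\nu_n}\leq24$ and
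\begin{equation*}
    \hat\nu_n(\lambda)=\gamma(a)\lambda(\pi_n(a))\bigl(\hat\kappa_n(\lambda)-\theta\bigr)\quad(\lambda\in E_{n,\gamma}).
\end{equation*}
Now (b) follows by comparing coefficients.
\end{proof}

\section{Rich subspaces without copies of $L^1$}

In this section, $\theta=1$ and $\varLambda=\varLambda(1)$. We rely on the following criterion for richness; see \cite[Theorems~5.12 and~6.1]{KSW}, \cite[Theorem~2.1]{KKW}, and \cite[Proposition~4.4]{Lue}.

\begin{prop}\label{PropositionCriterion}
A closed subspace $X$ of $L^1(G)$ is rich if and only if, for every Borel set $A$ with $m(A)>0$ and every $\varepsilon>0$, there is a real function $f\in L^1(G)$ which vanishes outside $A$ and satisfies
\begin{equation*}
    f\geq-1,\quad\int_Gf\,dm=0,\quad m(\{f=-1\})\geq m(A)-\varepsilon,\quad d(f,X)\leq\varepsilon.
\end{equation*}
\end{prop}

\begin{prop}\label{PropositionRich}
The space $X=L^1_\varLambda(G)$ is rich in $L^1(G)$.
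\end{prop}
\begin{proof}
Fix $A$ and $0<\delta<m(A)/7$. Choose a trigonometric polynomial $g$ with $\norm{g-\chi_A}_1\leq\delta$. Then choose $n$ with $\spec g\subset\varDelta_n$ and $2^{1-n}(1+\sum_\gamma|\hat g(\gamma)|)\leq\delta$. The average of $\norm{(g-\chi_A)S}_1$ over all translates $S$ of $S_n$ is $\norm{g-\chi_A}_1\norm{S_n}_1\leq4\delta$. Fix a translate $S$ with $\norm{(g-\chi_A)S}_1\leq4\delta$.

The product of $\gamma$ with any translate of $h_{n,\gamma}\circ\pi_n$ has its spectrum in $\varLambda_n$. So Lemma~\ref{LemmaBlocks}(b) gives $d(g(S-1),X)\leq\delta$, and hence $d(\chi_A(S-1),X)\leq6\delta$. Set $S'=S\chi_{A\cap\{S>1\}}$. Since $S\geq0$ and $\int\min\{S,1\}\,dm\leq\delta$, we have
\begin{equation*}
    m(\{S'\neq0\})\leq\delta\quad\text{and}\quad d(S'-\chi_A,X)\leq7\delta.
\end{equation*}
All elements of $X$ have integral zero. Thus $\bigl|\norm{S'}_1-m(A)\bigr|\leq7\delta$, and in particular $S'\neq0$. The function $f=m(A)S'/\norm{S'}_1-\chi_A$ meets the requirements of Proposition~\ref{PropositionCriterion} with $\varepsilon=14\delta$.
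\end{proof}

So $L^1_\varLambda(G)$ contains functions of high frequency that are almost supported by any prescribed set. The next estimate shows that this is impossible for functions with a common integrable majorant.

\begin{prop}\label{PropositionMajorant}
Let $w\in L^1(G)$ be non-negative. Let $(f_k)$ be a sequence in $L^1_\varLambda(G)$ with $\hat f_k\to0$ pointwise and $\norm{(|f_k|-w)^+}_1\to0$. Then
\begin{equation*}
    \limsup_{k\to\infty}\norm{f_k}_1\leq45\,\bigl(\norm{w}_1\essinf w\bigr)^{1/2}.
\end{equation*}
\end{prop}
\begin{proof}
The sequence $(f_k)$ is bounded. After changing it by a null sequence, we may assume that $f_k\in T_\varLambda(G)$ and $P_{N_k}f_k=0$, where $N_k\to\infty$. Put
\begin{equation*}
    M_{k,x}=M^{N_k}_xf_k\quad\text{and}\quad e_k(x)=\E\bigl(|M_{k,x}|-w(x)\bigr)^+.
\end{equation*}
Proposition~\ref{PropositionModel}(a) and the continuity of translation in $L^1(G)$ give
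\begin{equation*}
    \norm{e_k}_1\leq2^{1-N_k}\norm{f_k}_1+\norm{(|f_k|-w)^+}_1+\E\norm{w(\,\cdot+\tau_{N_k})-w}_1\longrightarrow0.
\end{equation*}
Let $\alpha>\essinf w$. Since $\norm{M_{k,x}}_1\leq w(x)+e_k(x)$, there is for every large $k$ a point $x_k$ with $\norm{M_{k,x_k}}_1\leq\alpha$.

Fix such a $k$ and a point $x\in G$. Write $M=M_{k,x}$ and $b=w(x)$, and define $\mathcal Kg=\sum_{n>N_k}\kappa_n*d_ng$ for random variables $g$. Then
\begin{equation*}
    \norm{M}_1\leq e_k(x)+\E\min\{|\mathcal KM|,b\}+\E\min\{|\mathcal KM-M|,b\}.
\end{equation*}
Split $M=M'+M''$ with $|M'|\leq b$ and $\norm{M''}_1=e_k(x)$. As $\norm{\hat\kappa_n}_\infty\leq2^{-n}$, orthogonality gives $\norm{\mathcal KM'}_2\leq2^{-N_k}b$. We apply Corollary~\ref{CorollaryWeakType} to $M''$ with $a=2$ and get
\begin{equation*}
    \E\min\{|\mathcal KM|,b\}\leq2^{-N_k}b+13\,(b\,e_k(x))^{1/2}.
\end{equation*}
By Proposition~\ref{PropositionModel}(b), we have $\mathcal KM-M=\sum_n\nu_n*d_nM_{k,x_k}$ with $\norm{\nu_n}\leq24$. A second application of Corollary~\ref{CorollaryWeakType} yields
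\begin{equation*}
    \E\min\{|\mathcal KM-M|,b\}\leq45\,(b\alpha)^{1/2}.
\end{equation*}
Now integrate over $x$. By Proposition~\ref{PropositionModel}(a) and the Cauchy-Schwarz inequality,
\begin{align*}
    (1-2^{1-N_k})\norm{f_k}_1&\leq\int_G\norm{M_{k,x}}_1\,dm(x)\\
    &\leq\norm{e_k}_1+2^{-N_k}\norm{w}_1+13\,(\norm{w}_1\norm{e_k}_1)^{1/2}+45\,(\norm{w}_1\alpha)^{1/2}.
\end{align*}
Let $k\to\infty$, and then let $\alpha$ decrease to $\essinf w$.
\end{proof}

\begin{definition}
An operator is \emph{completely continuous}, if it maps weakly null sequences to norm null sequences. A Banach space $X$ has the \emph{complete continuity property}, if every bounded operator from $L^1[0,1]$ into $X$ is completely continuous.
\end{definition}

The Rademacher functions show that a space with this property contains no isomorphic copy of $L^1[0,1]$.

\begin{theo}\label{TheoremMain}
For every infinite, metrizable, compact abelian group $G$ there is a set $\varLambda\subset\varGamma$ such that $L^1_\varLambda(G)$ is a rich subspace of $L^1(G)$ and has the complete continuity property.
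\end{theo}
\begin{proof}
Take $\varLambda=\varLambda(1)$. In view of Proposition~\ref{PropositionRich}, it remains to show that every operator $T:L^1[0,1]\to L^1_\varLambda(G)$ with $\norm{T}\leq1$ is completely continuous. It suffices to prove $\norm{T\varphi_k}_1\to0$ for weak* null sequences $(\varphi_k)$ in the unit ball of $L^\infty[0,1]$. Indeed, $T$ then maps this ball, and hence every uniformly integrable set, to a relatively compact set.

We represent $T$ by a measure, as is usual for operators on $L^1$ (compare \cite{Kal}). The finite-rank operators $\varphi\mapsto(T\varphi)*v_j$ have kernels $K_j$ with $\norm{K_j(t,\cdot\,)}_1\leq1$ for almost every $t$. Let $\mu$ be a weak* cluster point of the measures $K_j\,dt\,dm$ on $[0,1]\times G$. Then $|\mu|(B\times G)\leq|B|$ for Borel sets $B\subset[0,1]$, where $|B|$ is the Lebesgue measure of $B$, and
\begin{equation*}
    \int_G(T\varphi)\psi\,dm=\int\varphi(t)\psi(x)\,d\mu(t,x).
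\end{equation*}
This identity holds at first for continuous and then for all bounded Borel functions $\varphi$ and $\psi$. If $m(D)=0$, then $\mu$ vanishes on all measurable rectangles in $[0,1]\times D$, and so $|\mu|([0,1]\times D)=0$.

Let $\mu=K\,dt\,dm+\mu_s$ be the Lebesgue decomposition. For an interval $I$, let $w_I\in L^1(G)$ be the density of $D\mapsto|\mu_s|(I\times D)$, and put $\alpha_I=\essinf w_I$. Then $\alpha_I\leq\norm{w_I}_1\leq|I|$ and
\begin{equation*}
    |T(\chi_I\varphi_k)|\leq\Bigl|\int_IK(t,\cdot\,)\varphi_k(t)\,dt\Bigr|+w_I.
\end{equation*}
The first term on the right tends to zero in $L^1(G)$ by dominated convergence. As $(T(\chi_I\varphi_k))_k$ is weakly null, Proposition~\ref{PropositionMajorant} applies to it. For every finite partition $\mathcal P$ of $[0,1]$ into intervals we get
\begin{equation}\label{EquPartition}
    \limsup_{k\to\infty}\norm{T\varphi_k}_1\leq45\sum_{I\in\mathcal P}(|I|\alpha_I)^{1/2}\leq45\Bigl(\sum_{I\in\mathcal P}\alpha_I\Bigr)^{1/2}.
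\end{equation}

Fix $\delta>0$. Since $\mu_s$ is singular, there is a continuous $\varPsi:[0,1]\times G\to[0,1]$ with $\int\varPsi\,d|\mu_s|\leq\delta$ and $\iint(1-\varPsi)\,dt\,dm\leq\delta$. Set $\psi_I(x)=\inf_{t\in I}\varPsi(t,x)$. Choose $\mathcal P$ so fine that $\psi_I(x)\geq\varPsi(t,x)-\delta$ whenever $t\in I\in\mathcal P$. Then
\begin{equation*}
    \sum_{I\in\mathcal P}\alpha_I\leq\sum_{I\in\mathcal P}\int_G\psi_Iw_I\,dm+\sum_{I\in\mathcal P}|I|\int_G(1-\psi_I)\,dm\leq\delta+2\delta.
\end{equation*}
Together with \eqref{EquPartition}, this shows that $\norm{T\varphi_k}_1\to0$.
\end{proof}

\begin{cor}
Let $G$ be an infinite, compact abelian group, not necessarily metrizable. There is a set $\varLambda$ of characters which is not a Riesz set and for which $L^1_\varLambda(G)$ has the Daugavet property and contains no copy of $L^1[0,1]$.
\end{cor}
\begin{proof}
Let $\varGamma_0$ be a countably infinite subgroup of the dual group. Apply Theorem~\ref{TheoremMain} to $G/\varGamma_0^\perp$, and note that $L^1_\varLambda(G)$ and $L^1_\varLambda(G/\varGamma_0^\perp)$ are isometric. A space with the Daugavet property fails the Radon-Nikod\'ym property \cite{Woj}, so $\varLambda$ is not a Riesz set \cite[Th\'eor\`eme~2]{Lus}.
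\end{proof}

\section{Riesz sets and poor subspaces of $L^1(G)$}

We now take $\theta=-\frac12$ and $\varLambda=\varLambda(-\frac12)$, so that each $\kappa_n$ is a probability measure with $\hat\kappa_n\geq0$. The peaks $S_n$ are still bounded in $L^1(G)$, but they change sign. A singular measure, on the other hand, would produce peaks of almost constant argument. The next two lemmas show that the equation in Proposition~\ref{PropositionModel}(b) excludes those.

\begin{lem}\label{LemmaOneStep}
Let $g\in L^1(Y_n)$ be real with $g\geq-4$, and set $e=\kappa_n*g+\frac12g$. Then $\int\varPhi(g)\leq328\int\varPhi(e)$.
\end{lem}
\begin{proof}
Write $g=u+v$ with $v=g\chi_{\{g>16\}}$, so that $|u|\leq16$. Since $\kappa_n*g\geq-4$, we have $e\geq g/4>1$ on $\{g>16\}$. Hence $\int v\leq4\int\varPhi(e)$. From $\hat\kappa_n\geq0$ we get $\int(\kappa_n*u)u\geq0$, and so
\begin{equation*}
    \int eu\geq\frac12\int u^2-16\int v.
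\end{equation*}
Distinguishing the cases $|e|\leq1$ and $|e|>1$, we see that $eu\leq\frac14u^2+16\varPhi(e)$. It follows that $\int u^2\leq320\int\varPhi(e)$. It remains to observe that $\varPhi(g)\leq u^2+2v$.
\end{proof}

\begin{lem}\label{LemmaNoPositivePeak}
There is an absolute constant $C$ with the following property. Suppose that random variables $M$ and $M'$ satisfy
\begin{equation*}
    \kappa_n*d_nM+\tfrac12d_nM=\nu_n*d_nM'\quad(n\geq1)
\end{equation*}
with $\norm{\nu_n}\leq24$, and let $z=\E M$. Then
\begin{equation*}
    |z|\leq C\bigl((\norm{M}_1-|z|)+\norm{M'}_1+\E\min\{|M|,|z|\}\bigr).
\end{equation*}
\end{lem}
\begin{proof}
The three summands are non-negative, and by homogeneity we may assume that $z=1$. It is enough to find an absolute constant $\eta\in(0,1)$ such that $\norm{M}_1\leq1+\eta$ and $\norm{M'}_1\leq\eta$ imply $\E\min\{|M|,1\}\geq\frac14$.

Set $W=|M|/\norm{M}_1$ and $g=W-M$. The identity $\bigl||M|-M\bigr|^2=2|M|(|M|-\Re M)$ and the Cauchy-Schwarz inequality give
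\begin{equation*}
    \norm{g}_1\leq\eta+(2(1+\eta)\eta)^{1/2}\leq3\sqrt\eta.
\end{equation*}
Furthermore,
\begin{equation*}
    \kappa_n*d_nW+\tfrac12d_nW=\nu_n*d_nM'+\bigl(\kappa_n*d_ng+\tfrac12d_ng\bigr).
\end{equation*}
Let $\rho$ be the minimum of three stopping times: those given by Lemma~\ref{LemmaStopping}(b) for $M'$ and for $g$, and the first $n$ with $\E_nW>4$. Then $\Prob(\rho<\infty)\leq\frac14+8\sqrt\eta$. On $\{\rho\geq n\}$ we have $d_nW\geq-\E_{n-1}W\geq-4$. We apply Lemma~\ref{LemmaOneStep} and \eqref{EquJensen} in the variable $y_n$ and obtain
\begin{equation*}
    Q(W,\rho)\leq328\cdot2\cdot24^2\,\bigl(Q(M',\rho)+Q(g,\rho)\bigr)\leq C'\sqrt\eta
\end{equation*}
with an absolute constant $C'$. By Lemma~\ref{LemmaStopping}(a),
\begin{equation*}
    \Prob(W\leq\tfrac12)\leq\tfrac14+(8+16C')\sqrt\eta.
\end{equation*}
This is at most $\frac12$ if $\eta$ is small enough. As $|M|\geq W$, the claim follows.
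\end{proof}

\begin{prop}\label{PropositionRiesz}
The set $\varLambda$ is a Riesz set.
\end{prop}
\begin{proof}
Let $\mu\in M_\varLambda(G)$ with $\norm{\mu}=1$. Let $u$ be the density of its absolutely continuous part, and put $\phi(t)=\sup\{\int_D|u|\,dm:m(D)\leq t\}$.

Fix $N\geq1$. Set $f_j=\mu*v_j$ and $b=|\varLambda_1|+\dotsb+|\varLambda_N|$, so that $|P_Nf_j|\leq b$. By Proposition~\ref{PropositionModel}(a),
\begin{equation}\label{EquPartialSums}
    \norm{P_Nf_j}_1\leq\int_G\norm{M^N_xf_j}_1\,dm(x)\leq1+2^{1-N}.
\end{equation}
In particular, $\norm{M^N_{x'}f_j}_1\leq2$ for some $x'$. Proposition~\ref{PropositionModel}(b) and Lemma~\ref{LemmaNoPositivePeak} give, for every $x\in G$,
\begin{equation}\label{EquPointwise}
    |P_Nf_j(x)|\leq C\bigl((\norm{M^N_xf_j}_1-|P_Nf_j(x)|)+2+\E\min\{|M^N_xf_j|,b\}\bigr).
\end{equation}
Let $D\subset G$ be open. Using Proposition~\ref{PropositionModel}(a) again, we get
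\begin{equation*}
    \int_D\E\min\{|M^N_xf_j|,b\}\,dm(x)\leq2^{1-N}+\phi(m(D))+\int_G\min\{|f_j-u|,b\}\,dm.
\end{equation*}
The last integral tends to zero as $j\to\infty$ by Lemma~\ref{LemmaSingular}. We integrate \eqref{EquPointwise} over $D$. The first summand is non-negative, so it may be integrated over all of $G$ and estimated by \eqref{EquPartialSums}. Since $P_Nf_j\to P_N\mu$ uniformly, we arrive at
\begin{equation*}
    \int_D|P_N\mu|\,dm\leq C\bigl(1-\norm{P_N\mu}_1+2^{2-N}+2m(D)+\phi(m(D))\bigr).
\end{equation*}

By \eqref{EquPartialSums}, the sequence $(P_N\mu)_N$ is bounded in $L^1(G)$, so it converges weak* to $\mu$. Hence $\liminf_N\norm{P_N\mu}_1\geq1$ and
\begin{equation*}
    |\mu|(D)\leq\liminf_{N\to\infty}\int_D|P_N\mu|\,dm\leq C\bigl(2m(D)+\phi(m(D))\bigr).
\end{equation*}
The right-hand side tends to zero with $m(D)$. By the regularity of $m$, the measure $\mu$ is absolutely continuous.
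\end{proof}

\begin{definition}[{\cite[Definition~III.1]{GKL}}]
A closed subspace $X$ of $L^1(G)$ is \emph{small}, if $\{\chi_Af:f\in X\}\neq L^1(A)$ for every Borel set $A$ with $m(A)>0$.
\end{definition}

Poor subspaces are small \cite[Corollary~6.7]{KShW}, and the two notions are in fact equivalent \cite[Proposition~7.4]{Lue}.

\begin{theo}\label{TheoremNotPoor}
For every infinite, metrizable, compact abelian group $G$ there is a Riesz set $\varLambda\subset\varGamma$ with the following property. For each $\varepsilon>0$ there is a compact set $A\subset G$ with $m(A)>1-\varepsilon$ such that every integrable function on $A$ is the restriction of an element of $L^1_\varLambda(G)$. In particular, $L^1_\varLambda(G)$ is neither small nor poor.
\end{theo}
\begin{proof}
Take $\varLambda=\varLambda(-\frac12)$, which is a Riesz set by Proposition~\ref{PropositionRiesz}. We discard the sets on which the peaks live, as in the proof of \cite[Proposition~III.2]{GKL}. Let $A=\bigcap_{n\geq n_0}\{|S_n|\leq1\}$. By Lemma~\ref{LemmaBlocks}(b), we have $m(A)>1-\varepsilon$ if $n_0$ is large, and $\int_A|S_n|\,dm\to0$.

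Given a trigonometric polynomial $g$, define for large $n$
\begin{equation*}
    f_n=-\sum_{\gamma\in\spec g}\hat g(\gamma)\,\gamma\cdot(h_{n,\gamma}\circ\pi_n)\in T_\varLambda(G).
\end{equation*}
Then $\norm{f_n-g(1-S_n)}_1\to0$. It follows that $\limsup_n\norm{f_n}_1\leq5\norm{g}_1$ and $\int_A|f_n-g|\,dm\to0$. So the restrictions to $A$ of the elements of $L^1_\varLambda(G)$ of norm at most $6$ form a set whose closure contains the unit ball of $L^1(A)$. By successive approximation, the restriction map is onto.
\end{proof}

Thus the assumption that $\varLambda$ is nicely placed cannot be removed from \cite[Propositions~III.8 and~III.10]{GKL} or from \cite[Theorem~7.7]{Lue}. There is one more consequence. Richness of $L^1_\varLambda(G)$ can be tested on the translation-invariant spaces that contain it \cite[Proposition~4.7]{Lue}. The corresponding statement for poverty is false.

\begin{cor}
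There is a set $\varLambda\subset\varGamma$ such that $L^1(G)/L^1_\varTheta(G)$ has the Daugavet property for every $\varTheta\subset\varLambda$, while $L^1(G)/Z$ fails it for some closed subspace $Z$ of $L^1_\varLambda(G)$.
\end{cor}
\begin{proof}
Take $\varLambda$ from Theorem~\ref{TheoremNotPoor}. The subspace $Z$ exists because $L^1_\varLambda(G)$ is not poor. By \cite[Corollary~6.5]{Lue}, the quotient $L^1(G)/L^1_\varTheta(G)$ has the Daugavet property whenever no measure in $M_\varTheta(G)$ has an atom. This is the case for all subsets of a Riesz set.
\end{proof}

\end{document}
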